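# A short proof of the concentration of the mixed discriminant of well-conditioned matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok proved that the mixed discriminant of an $\alpha$-conditioned doubly stochastic $n$-tuple of matrices is at most $n^{\alpha^4}e^{-(n-1)}$, and later lowered the exponent to $\alpha^2$. We obtain the bound $n^{\alpha}e^{-(n-1)}$ by a short elementary induction, which compares the mixed discriminant with the determinant of the sum of the matrices and makes no use of the Gurvits–Samorodnitsky scaling theorem. A variant of the induction answers Barvinok's question about tuples whose eigenvalues are bounded only from above.

## 1. Introduction and main results

**(1.1) Mixed discriminants.** The *mixed discriminant* $D(Q_1,\dots,Q_n)$ of real symmetric $n\times n$ matrices $Q_1,\dots,Q_n$ is the coefficient of $t_1\cdots t_n$ in the polynomial
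$$\det(t_1Q_1+\dots+t_nQ_n).$$
It does not depend on the order of the matrices. For diagonal matrices, it is the permanent of the matrix whose rows are their diagonals.

We write $I$ for the identity matrix, $T^*$ for the transpose of $T$, and $A\preceq B$ if $B-A$ is positive semidefinite. The extreme eigenvalues of $Q$ are $\lambda_{\min}(Q)$ and $\lambda_{\max}(Q)$. Throughout, $\alpha\ge1$.

**(1.2) Doubly stochastic $n$-tuples.** Positive semidefinite matrices $Q_1,\dots,Q_n$ form a *doubly stochastic* $n$-tuple if they add up to $I$ and each has trace 1. Settling a conjecture of Bapat, Gurvits [Gu06] showed that such a tuple satisfies
$$D(Q_1,\dots,Q_n)\ \ge\ \frac{n!}{n^n}\ \ge\ e^{-(n-1)}. \tag{1.2.1}$$

**(1.3) $\alpha$-conditioned $n$-tuples.** Following [Ba15], we call an $n$-tuple of positive definite matrices *$\alpha$-conditioned* if $\lambda_{\max}(Q_i)\le\alpha\lambda_{\min}(Q_j)$ for all $i$ and $j$. For these tuples, (1.2.1) can be reversed up to a polynomial factor.

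**(1.4) Theorem.** *Every $\alpha$-conditioned doubly stochastic $n$-tuple satisfies*
$$D(Q_1,\dots,Q_n)\ \le\ n^{\alpha}e^{-(n-1)}.$$

With the larger exponent $\alpha^4$, this is the main theorem of [Ba15].

**(1.5) Scaling.** A *scaling* of $(Q_1,\dots,Q_n)$ is a tuple of the form $P_i=\tau_iT^*Q_iT$, where $T$ is invertible and $\tau_1,\dots,\tau_n>0$. Theorem 1.4 is the case $P_i=Q_i$ of the next result.

**(1.6) Theorem.** *Let $Q_1,\dots,Q_n$ be positive definite $n\times n$ matrices with $\lambda_{\max}(Q_i)\le\alpha\lambda_{\min}(Q_i)$ for each $i$. Then every doubly stochastic scaling $(P_1,\dots,P_n)$ of $(Q_1,\dots,Q_n)$ satisfies*
$$D(P_1,\dots,P_n)\ \le\ n^{\alpha}e^{-(n-1)}.$$

This contains Theorem 1.6 of [Ba15]. It also contains the later version with exponent $\alpha^2$, for which see Section 4.6 of [Ba16] and the summary in Section 1.2 of [Ba20]. In view of (1.2.1), it follows that the polynomial time scaling algorithm of Gurvits and Samorodnitsky [GS02] approximates the mixed discriminant of such matrices within a factor of $n^\alpha$.

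**(1.7) Comparison with the determinant of the sum.** Barvinok's proof expands the mixed discriminant along the last matrix and proceeds by induction. The smaller tuples in the expansion are no longer doubly stochastic, and most of the work goes into repairing this. Their traces are estimated by eigenvalue interlacing, and they are made doubly stochastic again by the convex optimization theorem of [GS02]. Two further lemmas control the effect of that scaling on the mixed discriminant and on the conditioning.

We keep Barvinok's expansion but prove a different statement, whose hypothesis passes unchanged to the smaller tuples. None of the repairs is then needed.

**(1.8) Theorem.** *Let $Q_1,\dots,Q_n$ be positive definite $n\times n$ matrices such that*
$$Q_j\preceq\alpha Q_i\quad\text{whenever}\quad i<j. \tag{1.8.1}$$
*Then*
$$D(Q_1,\dots,Q_n)\ \le\ n^{\alpha}e^{-(n-1)}\det(Q_1+\dots+Q_n). \tag{1.8.2}$$

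**(1.9) Connections to the Bregman–Minc inequality.** For diagonal matrices, the determinant in (1.8.2) is the product of the column sums of the corresponding matrix. The best known bound for permanents in terms of row or column sums is the Bregman–Minc inequality [Br73]. The idea of choosing such a bound so that it survives the Laplace expansion appears in the work of Huber and Law [HL08], and Theorem 1.8 is in that spirit. An induction that removes one variable at a time, with a factor close to $1/e$ at each step, also underlies Gurvits's proof of (1.2.1) in [Gu08].

Motivated by the Bregman–Minc inequality, Barvinok asked in Section 1.7 of [Ba15] whether a bound $n^{O(\alpha)}e^{-n}$ holds for all doubly stochastic tuples with $\lambda_{\max}(Q_i)\le\alpha/n$. As a supplement, we show that it does.

**(1.10) Theorem.** *Let $Q_1,\dots,Q_n$ be positive semidefinite $n\times n$ matrices with sum $I$ and with $\lambda_{\max}(Q_i)\le\alpha/n$ for all $i$. Then*
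$$D(Q_1,\dots,Q_n)\ \le\ (16n)^{\alpha}e^{-n}.$$

Section 2 records the expansion formula, and Section 3 proves Theorems 1.4, 1.6 and 1.8. Section 4, which is not needed for them, proves Theorem 1.10.

## 2. Preliminaries

Let $X^{(k)}$ denote the matrix $X$ with its $k$-th row and $k$-th column deleted. The following identity is standard, compare Lemma 2.5 of [Ba15].

**(2.1) Lemma.** *If $n\ge2$ and $Q_n=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, then*
$$D(Q_1,\dots,Q_n)=\sum_{k=1}^n\lambda_k\,D\bigl(Q_1^{(k)},\dots,Q_{n-1}^{(k)}\bigr).$$

*Proof.* The coefficient of $t_n$ in $\det(X+t_nQ_n)$ is $\sum_k\lambda_k\det X^{(k)}$. Substitute $X=t_1Q_1+\dots+t_{n-1}Q_{n-1}$ and take the coefficient of $t_1\cdots t_{n-1}$. ∎

## 3. Proofs of Theorems 1.4, 1.6 and 1.8

**(3.1) Proof of Theorem 1.8.** We use induction on $n$. For $n=1$, the two sides of (1.8.2) are equal. Let $n\ge2$.

For an invertible $T$, the substitution $Q_i\mapsto T^*Q_iT$ preserves (1.8.1) and multiplies both sides of (1.8.2) by $(\det T)^2$. Applying it first with $T=(Q_1+\dots+Q_{n-1})^{-1/2}$ and then with a suitable orthogonal $T$, we may assume that
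$$Q_1+\dots+Q_{n-1}=I\quad\text{and}\quad Q_n=\operatorname{diag}(\lambda_1,\dots,\lambda_n).$$
Adding the inequalities $Q_n\preceq\alpha Q_i$ over $i<n$ gives $0<\lambda_k\le\alpha/(n-1)$ for all $k$.

For each $k$, the matrices $Q_1^{(k)},\dots,Q_{n-1}^{(k)}$ are positive definite, satisfy (1.8.1) and add up to the identity. By Lemma 2.1 and the induction hypothesis,
$$D(Q_1,\dots,Q_n)\ \le\ (n-1)^{\alpha}e^{-(n-2)}\sum_{k=1}^n\lambda_k. \tag{3.1.1}$$
Using $\lambda\le(1+\lambda)\ln(1+\lambda)$, and then Bernoulli's inequality and $\ln x\le x/e$, we get
$$\sum_{k=1}^n\lambda_k\ \le\ \Bigl(1+\frac{\alpha}{n-1}\Bigr)\ln\det(I+Q_n)\ \le\ \Bigl(\frac{n}{n-1}\Bigr)^{\alpha}\,\frac{\det(I+Q_n)}{e}. \tag{3.1.2}$$
Since $I+Q_n=Q_1+\dots+Q_n$, the inequalities (3.1.1) and (3.1.2) give (1.8.2). ∎

**(3.2) Proof of Theorems 1.4 and 1.6.** Let $P_i=\tau_iT^*Q_iT$. Moving the factor $\lambda_{\min}(Q_i)$ from $Q_i$ into $\tau_i$, we may assume that $I\preceq Q_i\preceq\alpha I$. Renumber the matrices so that $\tau_1\ge\dots\ge\tau_n$. Then for $i<j$,
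$$P_j\ \preceq\ \alpha\tau_jT^*T\ \preceq\ \alpha\tau_iT^*T\ \preceq\ \alpha P_i.$$
Hence Theorem 1.8 applies to $(P_1,\dots,P_n)$, and $\det(P_1+\dots+P_n)=1$. This proves Theorem 1.6 and its special case, Theorem 1.4. ∎

**(3.3) Remark.** One can use the sharper inequality $\lambda\le(1+\lambda/2)\ln(1+\lambda)$, valid for $\lambda\ge0$, in (3.1.2) and omit Bernoulli's inequality. The same induction then replaces $n^\alpha$ in all three theorems by
$$\prod_{k=1}^{n-1}\Bigl(1+\frac{\alpha}{2k}\Bigr)\ \le\ (en)^{\alpha/2}.$$
For $\alpha=1$, the resulting bound is within a constant factor of the true value $n!/n^n$ in Theorem 1.4.

## 4. Proof of Theorem 1.10

Partial sums of the matrices may now be singular, so we add a multiple of $I$ inside the determinant. Let
$$\delta_n=e-1+\sum_{k=1}^{n-1}\frac1k.$$
This shift resembles the one in the permanent bound of [HL08], where a row sum $r\ge1$ contributes the factor $(r+\frac12\ln r+e-1)/e$.

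**(4.1) Lemma.** *Let $Q_1,\dots,Q_n$ be symmetric $n\times n$ matrices with $0\preceq Q_i\preceq I$, and let $A=Q_1+\dots+Q_n$. Then*
$$D(Q_1,\dots,Q_n)\ \le\ e^{-n}\det(A+\delta_nI).$$

*Proof.* We use induction on $n$. For $n=1$, the claim is that $eq\le q+e-1$ for $0\le q\le1$, which is clear. For $n\ge2$, put $\delta=\delta_{n-1}$ and $\eta=1/(n-1)$, so that $\delta_n=\delta+\eta$ and $n\eta=1+\eta$. Define
$$N=A+(\delta-1)I,\qquad B_i=A-Q_i+\delta I,\qquad M=A+\delta_nI.$$
These matrices are positive definite since $\delta>1$, and $N\preceq B_i\preceq M$.

Fix $i$ and pass to an orthonormal basis in which $Q_i=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. We expand along $Q_i$ by Lemma 2.1 and apply the induction hypothesis to the matrices $Q_j^{(k)}$ with $j\ne i$. By Cramer's rule, this gives
$$D(Q_1,\dots,Q_n)\ \le\ e^{-(n-1)}\sum_{k=1}^n\lambda_k\det B_i^{(k)}=e^{-(n-1)}(\det B_i)\operatorname{tr}(B_i^{-1}Q_i).$$
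From $B_i^{-1}\preceq N^{-1}$ and $x\le e^{x-1}$, we have
$$\operatorname{tr}(B_i^{-1}Q_i)\ \le\ \exp\bigl\{\operatorname{tr}(N^{-1}Q_i)-1\bigr\}.$$
Applying $x\le e^{x-1}$ to the eigenvalues of $M^{-1}B_i$, which are positive, we also have
$$\frac{\det B_i}{\det M}\ \le\ \exp\bigl\{\operatorname{tr}(M^{-1}B_i-I)\bigr\}=\exp\bigl\{-\operatorname{tr}\bigl(M^{-1}(Q_i+\eta I)\bigr)\bigr\}.$$
Therefore, for every $i$,
$$D(Q_1,\dots,Q_n)\le e^{-n+s_i}\det M,\quad\text{where}\quad s_i=\operatorname{tr}(N^{-1}Q_i)-\operatorname{tr}\bigl(M^{-1}(Q_i+\eta I)\bigr).$$
Since $A=N-(\delta-1)I$ and $A+n\eta I=M-(\delta-1)I$, we obtain
$$\sum_{i=1}^ns_i=(\delta-1)\bigl(\operatorname{tr}M^{-1}-\operatorname{tr}N^{-1}\bigr)\ \le\ 0.$$
Thus $s_i\le0$ for some $i$, which completes the induction. ∎

**(4.2) Proof of Theorem 1.10.** Apply Lemma 4.1 to the matrices $(n/\alpha)Q_i$ and divide by $(n/\alpha)^n$. Since $\delta_n\le e+\ln n$ and $e^e<16$, we get
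$$D(Q_1,\dots,Q_n)\ \le\ e^{-n}\Bigl(1+\frac{\alpha\delta_n}{n}\Bigr)^n\ \le\ e^{-n+\alpha\delta_n}\ \le\ (16n)^\alpha e^{-n}.$$
∎
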